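\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bT}{\mathbb T}
\newcommand{\supp}{\operatorname{supp}}

\title[Bilocal transformations on Pedersen's ideal]{Bilocal Transformations on Pedersen's Ideal\\ and Non-commutative Peetre Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~G.~Brown proved that left and quasi-centralizers of the Pedersen ideal of a $C^*$-algebra are locally bounded outside a dual direct summand. We prove this for every multilinear transformation which satisfies, in each variable, only the condition that $ax=xb=0$ implies $a(Tx)b=0$. The result comes from an automatic continuity theorem valid on every smooth subalgebra. We also obtain non-commutative analogues of Peetre's characterization of differential operators, including one for operators of all orders on non-commutative tori, and a necessary and sufficient condition for automatic continuity in the context of closed projections. Both of these matters were left open by Brown.
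\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In \cite{Br}, L.~G.~Brown proved the following for every left centralizer or quasi-centralizer $T$ of $K(A)$, the Pedersen ideal of a $C^*$-algebra $A$:
\begin{equation}\label{brown}
A=A_0\oplus A_1,\ \text{ with $A_1$ dual and $T$ locally bounded on $K(A_0)$.}
\end{equation}
A dual $C^*$-algebra is a $c_0$ direct sum of algebras $\cK(H)$ of compact operators (elementary $C^*$-algebras). Local boundedness means that $T$ is bounded on $K(A)\cap I$ for each $I$ in some family of closed ideals whose sum is dense in $A_0$. Brown deduced that all such $T$ are locally bounded on $K(A)$ exactly when $A$ has no infinite dimensional elementary direct summand. Double centralizers had been treated earlier by Lazar and Taylor \cite{LT} and Phillips \cite{Ph}.

Brown compared \eqref{brown} with Peetre's theorem \cite{Pe}, according to which a linear operator on smooth functions that does not increase supports is locally a differential operator. He left open whether that theorem has a good non-commutative analogue. He observed that an analogue would have to deal with Fr\'echet algebras, and he doubted that it could apply to unbounded derivations. We extend \eqref{brown} in a way that includes both differential operators and unbounded derivations. Two definitions are needed before the results can be described.

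\begin{definition}
A \emph{smooth subalgebra} of $A$ is a norm dense $*$-subalgebra $\cA$, with a Fr\'echet space topology at least as strong as the norm topology, such that $f(h)\in\cA$ whenever $h=h^*\in\cA$, $f\in C^\infty(\mathbb R)$ and $f(0)=0$. We write
\[
\cP=\cA\cap K(A),\qquad \tA=\cA+\mathbb C1\subset A^{**}.
\]
\end{definition}

By the closed graph theorem, the involution of $\cA$ is continuous and its multiplication is separately continuous. Examples are $A$ itself, the domain of a closed densely defined $*$-derivation, and the algebra $A^\infty$ of smooth elements for an action of a Lie group (cf.\ \cite{BC}). Another is $C^\infty(M)\cap C_0(M)$ for a second countable manifold $M$, in which case $\cP=C_c^\infty(M)$.

\begin{definition}
A linear transformation $T:\cP\to A$ is \emph{bilocal} if
\begin{equation}\label{biloc}
ax=0\ \text{ and }\ xb=0\quad\text{imply}\quad a(Tx)b=0\qquad(x\in\cP,\ a,b\in\cA).
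\end{equation}
It is \emph{right local} if $xb=0$ implies $(Tx)b=0$.
\end{definition}

\begin{remark}\label{examples}
Multiplying $a$ on the left and $b$ on the right by elements of the dense ideal $\cP$ (see \ref{prelim}), one sees that \eqref{biloc} is unchanged if $a$ and $b$ range over $\cP$ or over $\tA$. Hence left centralizers, right centralizers and derivations are bilocal, and so are their sums. A quasi-centralizer is bilocal in each variable. Brown calls $T$ local if $xq=0$ implies $(Tx)q=0$ for all open projections $q$. Taking $q$ to be the range projection of $b$ shows that such a $T$ is right local, and so bilocal. On $C_c^\infty(M)$ bilocality is Peetre's condition. Finally, $x\mapsto(Tx^*)^*$ is bilocal whenever $T$ is. This is what we mean below by ``symmetry''.
\end{remark}

For $h=h^*\in\cP$ let $L_h=(Ah)^-$, $\cL_h=\cA\cap L_h$ and $\cR_h=\cL_h^*$. The last two are closed subspaces of $\cA$ contained in $\cP$, and each $x$ in $\cP$ lies in $\cL_{x^*x}$. We call $T$ \emph{locally continuous} if it is continuous, from the topology of $\cA$ to the norm topology, on every $\cL_h$ and every $\cR_h$. Our main result, Theorem \ref{main}, states that for every smooth subalgebra and every bilocal $T$:
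\begin{equation}\label{ours}
A=A_0\oplus A_1,\ \text{ with $A_1$ dual and the $A_0$-component of $T$ locally continuous.}
\end{equation}
In Section 4 we take $\cA=A$ and deduce \eqref{brown} itself for every multilinear transformation which is bilocal in each variable. This contains Theorems 4.5 and 4.8 of \cite{Br}. Brown's arguments depend on the Kadison transitivity theorem, which fails for smooth subalgebras. We use instead an algebraic identity, proved in Section 2 without any continuity assumption.

Section 5 contains two analogues of Peetre's theorem. The first, Theorem \ref{peetre1}, holds for every Lie group action. It says that the bilocal transformations are exactly those which are differential operators on the largest commutative ideal and have order at most one modulo that ideal. To obtain higher orders on non-commutative algebras, we let the action enter the definition of locality. Theorem \ref{peetre2} then says that on a non-commutative torus, or on any unital twisted crossed product by $\mathbb Z^d$, the local transformations are exactly the operators $\sum a_\mu\delta^\mu$. Continuity is not assumed. Example \ref{toeplitz} shows that this second statement is false for general actions. We do not determine all the actions for which it holds, and we do not treat the distribution-valued form of Peetre's theorem.

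Section 6 is independent of the others. It concerns the question that gave rise to \cite{Br}, namely whether decomposable transformations on a left quotient $A/L$ must be bounded (see \cite{BW} for operators on these spaces). Theorem 3.6(d) of \cite{Br} gives a sufficient condition, and the remark following it leaves aside the problem of an exact condition for closed projections. Theorem \ref{closed} gives one.

There is considerable related work. For bounded transformations defined on a whole $C^*$-algebra, condition \eqref{biloc} comes from Johnson's work on local derivations \cite{Jo}; see also \cite{ABEV}, and see \cite{EP} for automatic continuity results on whole algebras. Bre\v sar \cite{Bre} studied the condition in rings with idempotents, and the two-step argument in Theorem \ref{order} follows the pattern of \cite{Bre,ABEV}. We use square-zero elements in place of idempotents; compare \cite{Ro} and the transferrable elements of \cite{GT}. Automatic continuity of unbounded derivations was studied by Longo \cite{Lo}. Our gliding hump arguments are of the Johnson--Sinclair type \cite{JS}, and the way we pass from irreducible representations to direct summands is taken from \cite[\S4]{Br}. A topological analogue of Peetre's theorem is the subject of Schweizer \cite{Sc}. Differential operators associated with a flow were characterized by locality in \cite{BER} for commutative algebras, and in \cite{BEE} by means of conditions on states.

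We end this section with some conventions. Ideals of $A$ are closed and two-sided unless the context says otherwise. We identify an irreducible representation $\pi:A\to B(H_\pi)$ with its class in $\hat A$, and the spectrum of an ideal with an open subset of $\hat A$. By irreducibility, $y\pi(\cA)z=0$ implies $y=0$ or $z=0$ for $y,z\in B(H_\pi)$. General references are \cite{Di,Ped}.

If $M$ is a linear transformation from a Fr\'echet space to a Banach space $Y$, its \emph{separating space} $\fS(M)$ is the set of limits of sequences $Mx_n$ with $x_n\to0$. For a bounded operator $R$ from $Y$ to a Banach space, $RM$ is continuous if and only if $R\fS(M)=0$ \cite[\S5.2]{Da}. The symbol $\rho(x)$ denotes the distance from $x$ to $0$ in a complete invariant metric of the Fr\'echet space under discussion. Thus $\sum x_n$ converges if $\rho(x_n)<2^{-n}$.

\begin{lemma}\label{prelim}
{\rm(a)} For every ideal $I$ of $A$, $\cP\cap I$ is norm dense in $I$.

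{\rm(b)} If $h=h^*\in K(A)$, then $L_h\subset K(A)$.
\end{lemma}

\begin{proof}
(a) Given $a=a^*\in I$, choose $h=h^*\in\cA$ with $\|h-a\|<\epsilon$. Choose a smooth real $f$ which vanishes on $[-\epsilon,\epsilon]$ and satisfies $|f(t)-t|\le2\epsilon$. Then $f(h)\in\cP$ and $\|f(h)-a\|<3\epsilon$. The image of $h$ in $A/I$ has norm less than $\epsilon$, so $f(h)\in I$.

(b) This is \cite[Prop.~3.3]{LT}.
\end{proof}

\section{The algebraic structure of bilocal linear transformations}

Let $C$ be the intersection of the kernels of the characters of $A$, with $C=A$ if there are none, and let $Z$ be the annihilator of $C$ in $A$. Since $Z\cap C=0$ and $A/C$ is commutative, $Z$ is central. It is the largest commutative ideal of $A$. Write $Z=C_0(\Omega)$. Then $\Omega$ is an open subset of $\hat A$ consisting of characters, and every irreducible representation outside $\Omega$ vanishes on $Z$.

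Let $\cN$ be the set of elements $f(h)ag(h)$, where $a\in\cA$, $h=h^*\in\cA$, and $f,g\in C^\infty(\mathbb R)$ have disjoint closed supports. Let $\cJ$ be the algebra generated by $\cN$. No closure is taken.

\begin{lemma}\label{ideal}
$\cJ$ is a two-sided ideal of $\cA$, and its norm closure is $C$.
\end{lemma}

\begin{proof}
Let $n=f(h)ag(h)\in\cN$ and $c\in\cA$. Choose a smooth $\theta$ equal to $1$ near $\supp f$ and to $0$ near $\supp g$. Then choose a smooth $f_1$ equal to $1$ on $\supp f$ whose support misses $\supp(1-\theta)$. We have
\[
cn=\theta(h)\,[cf(h)a]\,g(h)+[(1-\theta)(h)\,c\,f_1(h)]\,n\in\cN+\cN\cN .
\]
Since $\cN^*=\cN$, it follows that $\cJ$ is a two-sided ideal.

Every character vanishes on $\cN$. Conversely, if an irreducible $\pi$ vanishes on $\cN$, then $f(\pi(h))=0$ or $g(\pi(h))=0$ for all $f,g,h$ as above. So each $\pi(h)$ has only one point in its spectrum, and $\pi$ is a character. Hence the closure of $\cJ$ is $C$.
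\end{proof}

\begin{lemma}\label{transfer}
Let $E$ be a unital right $\tA$-module and $F$ a unital left $\tA$-module. Let $\phi$ be a bilinear map from $E\times F$ to a vector space such that $\phi(xu,vy)=0$ whenever $u,v\in\tA$ and $uv=0$. Then $\phi(xn,y)=\phi(x,ny)$ for all $n\in\cJ$.
\end{lemma}

\begin{proof}
The elements $n$ with this property form an algebra, so we may assume $n=f(h)ag(h)\in\cN$. Choose smooth $f_1,g_1$ with $f_1f=f$, $g_1g=g$ and $f_1g_1=0$, and put $e=f_1(h)$, $e'=g_1(h)$. The five products
\[
ee',\qquad nn,\qquad (e+n)(e'-n),\qquad n(1-e'),\qquad(1-e)n
\]
are zero. The first three give $\phi(xn,e'y)=\phi(xe,ny)$. By the last two, the left side is $\phi(xn,y)$ and the right side is $\phi(x,ny)$.
\end{proof}

For a linear $T:\cP\to A$, and for $a,b\in\cA$ and $x\in\cP$, put
\[
\Delta(a,x,b)=T(axb)-aT(xb)-T(ax)b+a(Tx)b .
\]
The equation $\Delta=0$ is the usual way of saying that $T$ has order at most one. If $1\in\cA$, it means that $x\mapsto Tx-(T1)x$ is a derivation.

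\begin{theorem}\label{order}
If $T$ is bilocal, then $\Delta$ takes its values in $Z$. If $T$ is right local, then $T(xb)-(Tx)b\in Z$ for all $x\in\cP$ and $b\in\cA$.
\end{theorem}

\begin{proof}
1) Let $M:\cP\to A$ be linear, and assume $M(xu)v=0$ whenever $u,v\in\tA$ and $uv=0$. Lemma \ref{transfer}, applied to $(x,c)\mapsto(Mx)c$ on $\cP\times\tA$, gives $M(xm)=(Mx)m$ for $m\in\cJ$. For $b\in\cA$ we have $bm\in\cJ$, and so $M(xb)m=M(xbm)=(Mx)bm$. By \ref{ideal},
\[
[M(xb)-(Mx)b]\,C=0 .
\]
The case $M=T$ is the second assertion.

2) Now let $T$ be bilocal. Fix $u,v\in\tA$ with $uv=0$, and let $\phi(c,x)=cT(xu)v$ on $\tA\times\cP$. If $cx=0$, then $\phi(c,x)=0$ by \eqref{biloc}. Hence \ref{transfer} gives $\phi(n,x)=\phi(1,nx)$ for $n\in\cJ$. This says that $Mx=T(nx)-nTx$ satisfies the hypothesis of 1). Therefore $\Delta(n,x,b)C=0$ for $n\in\cJ$.

3) Direct expansion gives
\[
n\Delta(a,x,b)=\Delta(na,x,b)-\Delta(n,ax,b).
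\]
By 2) and \ref{ideal}, $C\Delta(a,x,b)C=0$, which means $\Delta(a,x,b)\in Z$.
\end{proof}

\begin{lemma}\label{germ}
Let $T$ be bilocal, let $I$ be an ideal of $A$, and let $\pi\in\hat I$. If $x\in\cP$ and $xI=Ix=0$, then $\pi(Tx)=0$. In particular, if $\omega\in\Omega$ and $u\in\cP\cap Z$ equals $1$ near $\omega$, then
\begin{equation}\label{cut}
\omega(Tx)=\omega(T(xu))\qquad(x\in\cP).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{biloc} and \ref{prelim}(a), $I(Tx)I=0$, so $\pi(Tx)=0$. For \eqref{cut}, apply this to $x-xu$ and $I=C_0(W)$, where $W$ is an open neighborhood of $\omega$ on which $u=1$.
\end{proof}

\section{Automatic continuity in the context of smooth subalgebras}

In this section $T:\cP\to A$ is bilocal.

\begin{definition}
An irreducible representation $\pi$ is \emph{regular} for $T$ if $\pi T$ is continuous on every $\cL_h$ and every $\cR_h$. Otherwise it is \emph{singular}.
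\end{definition}

\begin{lemma}\label{test}
Assume $k=k^*\in\cP$, $\pi(k)\ne0$, and $\pi T$ is continuous on $\cL_k$ and on $\cR_k$. Then $\pi$ is regular.
\end{lemma}

\begin{proof}
Suppose first that $\pi(Z)=0$. For $u,v\in\cL_k$ and $x\in\cP$, Theorem \ref{order} gives
\begin{equation}\label{three}
\pi(v^*(Tx)u)=\pi\bigl(T(v^*x)u+v^*T(xu)-T(v^*xu)\bigr).
\end{equation}
Here $v^*x\in\cR_k$ and $xu,\,v^*xu\in\cL_k$. Thus the right side is continuous in $x$ for the topology of $\cA$. If $w$ is in the separating space of the restriction of $\pi T$ to some $\cL_h$ or $\cR_h$, it follows that $\pi(v)^*w\pi(u)=0$. Since $\cA k\subset\cL_k$, we get $\pi(k)\pi(\cA)w\pi(\cA)\pi(k)=0$, and so $w=0$.

Now suppose $\pi=\omega\in\Omega$. Choose $c=c^*\in\cP\cap Z$ with $\omega(ck)=1$. Let $u=f(ck)$, where $f$ is smooth, $f(0)=0$ and $f=1$ near $1$. Then $u\in\cL_k\cap Z$ and $u=1$ near $\omega$. By \eqref{cut}, $\omega T$ is continuous on all of $\cP$.
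\end{proof}

The next lemma is a form of a standard argument. We give the proof because the domain is only a Fr\'echet space.

\begin{lemma}\label{hump}
Let $M$ be a linear transformation from a Fr\'echet space $F$ to a Banach space $Y$. For $n\ge1$ let $\beta_n$ and $\gamma_n$ be continuous operators on $F$ and $Y$ respectively. Assume that $\beta_m\beta_n=0$ for $m\ne n$ and that each $c_n=M\beta_n-\gamma_nM$ is continuous. Then $\gamma_n^2\fS(M)=0$ for some $n$.
\end{lemma}

\begin{proof}
If not, each $\gamma_n^2M$ is discontinuous, and so is $M\beta_n^2=\gamma_n^2M+\gamma_nc_n+c_n\beta_n$. Hence $M\beta_n^2$ is unbounded on every neighborhood of $0$. Choose $x_n$ recursively so that $\rho(\beta_nx_n)<2^{-n}$, $\|c_j\beta_nx_n\|<2^{-n}$ for $j\le n$, and
\[
\|M\beta_n^2x_n\|>n\|\gamma_n\|+1+\Bigl\|\sum_{j<n}c_n\beta_jx_j\Bigr\| .
\]
Let $x=\sum\beta_jx_j$. Then $\gamma_nMx=M\beta_n^2x_n-c_nx$ has norm greater than $n\|\gamma_n\|$. So $\|Mx\|>n$ for all $n$, which is impossible.
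\end{proof}

\begin{lemma}\label{ccr}
If $\pi$ is singular, then $\pi(A)=\cK(H_\pi)$.
\end{lemma}

\begin{proof}
Assume $\pi(A)\ne\cK(H_\pi)$. Then $\pi(Z)=0$ and $\pi(A)\not\subset\cK(H_\pi)$. So there is $h=h^*\in\cP$ with $\pi(h)$ not compact. By \ref{test} and symmetry, it is enough to show that $\pi T$ is continuous on $\cL_h$.

1) There are mutually orthogonal self-adjoint $b_1,b_2,\dots$ in $\cL_h$ with $\pi(b_n)\ne0$.

We first find $c=c^*\in\cL_h$ such that $\pi(c)$ is not compact and has at least two non-zero points in its spectrum. If $c=h$ does not work, then $\pi(h)$ is a non-zero multiple of a projection $e$ of infinite rank. In that case choose $a=a^*\in\cA$ with $e\pi(a)e\notin\mathbb Ce$, and take $c=h+\epsilon hah$ for small $\epsilon>0$.

Let $\lambda\ne0$ be in the essential spectrum of $\pi(c)$, and let $\mu\ne0,\lambda$ be in its spectrum. Choose smooth real $f,g$, vanishing at $0$, with $fg=0$ and $f(\mu)=g(\lambda)=1$. Put $b_1=f(c)$ and $h_1=g(c)$. Then $\pi(b_1)\ne0$, $\pi(h_1)$ is not compact, $\cL_{h_1}\subset\cL_h$ and $\cL_{h_1}b_1=0$. Repeating the construction with $h_1$ in place of $h$, and so on, gives the sequence.

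2) For each $b\in\cA$, the map $M_bx=\pi(T(xb)-(Tx)b)$ is continuous on $\cL_h$.

By \ref{order}, $M_b(ax)=\pi(a)M_bx$ for $a\in\cA$. Hence the separating space $\fS$ of $M_b$ on $\cL_h$ satisfies $\pi(\cA)\fS\subset\fS$. Apply \ref{hump} with the left multiplications by $b_n$ and by $\pi(b_n)$. For some $n$ we get $\pi(b_n)^2\pi(\cA)\fS=0$. So $\fS=0$.

3) Let $\fS'$ be the separating space of $\pi T$ on $\cL_h$. If $b\in\cL_h$, right multiplication by $b$ maps $\cL_h$ into itself, and 2) shows that $\fS'\pi(b)\subset\fS'$. Also by 2), Lemma \ref{hump} applies with the right multiplications by $b_n$ and by $\pi(b_n)$. Thus $\fS'\pi(b_n)^2=0$ for some $n$. Since $\cA b_n\subset\cL_h$, we get $\fS'\pi(\cA)\pi(b_n)^3=0$. So $\fS'=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\cA$ be a smooth subalgebra of a $C^*$-algebra $A$, and let $T:\cA\cap K(A)\to A$ be a bilocal linear transformation. Then $A=A_0\oplus A_1$, where $A_1$ is a $c_0$ direct sum of infinite dimensional elementary $C^*$-algebras and $\hat A_1$ is the set of singular representations. If $P_0$ is the projection of $A$ onto $A_0$, then $P_0T$ is locally continuous.
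\end{theorem}

\begin{proof}
Let $A_1$ be the ideal generated by the separating spaces of the restrictions of $T$ to all the spaces $\cL_h$ and $\cR_h$. Then $U=\hat A_1$ is the set of singular representations, and it is open. By \ref{ccr}, $A_1$ is liminal and each point of $U$ is closed in $\hat A$. Fix $h=h^*\in\cP$ and consider the open set $W=\{\pi\in U:\pi(h)\ne0\}$.

1) $W$ does not contain an infinite sequence of disjoint non-empty open sets.

Suppose it does. Let $I_n$ be the corresponding mutually orthogonal ideals, and let $\pi_n\in\hat I_n$. By \ref{prelim}(a) there is $c_n=c_n^*\in\cP\cap I_n$ such that $k_n=hc_nh$ has $\pi_n(k_n)\ne0$. By \ref{test}, $\pi_nT$ is discontinuous on $\cL_{k_n}$ or on $\cR_{k_n}$. Passing to a subsequence and using symmetry, we may assume the former for all $n$. Choose $x_n\in\cL_{k_n}\subset\cL_h\cap I_n$ with $\rho(x_n)<2^{-n}$ and $\|\pi_n(Tx_n)\|>n$. Then $x=\sum x_n$ is in $\cL_h$, and $x-x_n$ annihilates $I_n$. By \ref{germ}, $\pi_n(Tx)=\pi_n(Tx_n)$. So $\|Tx\|>n$ for all $n$, which is impossible.

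2) $W$ is finite.

The spectrum of a liminal $C^*$-algebra has a dense open Hausdorff subset \cite[4.4.5]{Di}. Let $V$ be such a subset of $W$. Every infinite Hausdorff space contains infinitely many disjoint non-empty open sets, so $V$ is finite by 1). Its points are closed, and hence $V=W$.

3) The open sets $\{\pi:\pi(h)\ne0\}$ cover $\hat A$. By 2), $U$ is a locally finite union of closed points, so it is closed and discrete. Since it is also open, $A=A_0\oplus A_1$ for an ideal $A_0$, and $A_1$ is the $c_0$ direct sum of ideals $I_\pi\cong\cK(H_\pi)$, $\pi\in U$. No $I_\pi$ is finite dimensional. Otherwise $\cL_k$ and $\cR_k$ would be finite dimensional for a non-zero self-adjoint $k\in\cP\cap I_\pi$, and $\pi$ would be regular by \ref{test}. Finally, $P_0$ annihilates all the separating spaces, so $P_0T$ is locally continuous.
\end{proof}

\begin{corollary}\label{iff}
For any smooth subalgebra $\cA$ of $A$, the following are equivalent:
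\begin{enumerate}
\item[(i)] Every bilocal linear transformation from $\cP$ to $A$ is locally continuous.
\item[(ii)] No direct summand of $A$ is elementary and infinite dimensional.
\end{enumerate}
In particular, if $A$ is unital, every bilocal linear transformation from $\cA$ to $A$ is continuous.
\end{corollary}

\begin{proof}
The theorem shows that (ii) implies (i). Suppose $A=A'\oplus\cK(H)$ with $H$ infinite dimensional, and let $\pi$ be the projection onto $\cK(H)$. We use the construction of H.~Kim \cite[4.6]{Br}. The elements of $\pi(\cP)$ have finite rank, so any linear $t:H\to H$ defines a right local transformation $Tx=t\pi(x)$. Choose $h=h^*\in\cP$ and $\xi\in H$ with $\pi(h)\xi\ne0$. Since $\pi(\cL_h)\xi$ is dense in $H$, there is a sequence $x_n\to0$ in $\cL_h$ such that the vectors $\pi(x_n)\xi$ are linearly independent. If $t$ sends all of them to $\xi$, then $T$ is discontinuous on $\cL_h$.

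If $A$ is unital, then (ii) holds. Also $1\in\cA$, by functional calculus on a self-adjoint element near $1$, and so $\cA=\cP=\cL_1$.
\end{proof}

\begin{corollary}\label{der}
Every derivation $\delta:\cP\to A$ is locally continuous.
\end{corollary}

\begin{proof}
Let $I$ be an elementary direct summand of $A$, and let $a,b\in\cP\cap I$. Then $a\cP b$ is finite dimensional, so
\[
x\mapsto a\delta(x)b=\delta(axb)-\delta(a)xb-ax\delta(b)
\]
is continuous. Hence all the separating spaces have zero component in $I$, and $A_1=0$ in \ref{main}.
\end{proof}

\section{Local boundedness on Pedersen's ideal}

In this section $\cA=A$, so that $\cP=K(A)$ and $\cL_h=L_h$. Let $I_h$ be the ideal generated by $h$. Norms of linear and multilinear maps are allowed to be infinite.

\begin{lemma}\label{est}
Let $T:K(A)\to A$ be bilocal.

{\rm(a)} $\Delta=0$.

{\rm(b)} $T(K(A)\cap I)\subset I$ for every ideal $I$.

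{\rm(c)} If $h=h^*\in K(A)$ and $\pi\in\hat I_h$, then $\|\pi T\|\le3\max(\|\pi T_{|L_h}\|,\|\pi T_{|L_h^*}\|)$.
\end{lemma}

\begin{proof}
(a) Each $\omega\in\Omega$ is one dimensional, hence regular by \ref{main}. By \eqref{cut} there is a constant $c$ with $|\omega(Tx)|\le c\|x\|$ on $K(A)$. Using \eqref{cut} again, $|\omega(Tx)|\le c\|xu\|$ for every $u\in C_c(\Omega)$ equal to $1$ near $\omega$. The infimum of $\|xu\|$ over these $u$ is $|\omega(x)|$. So $\omega T$ is a multiple of $\omega$, and $\omega\circ\Delta=0$. Now apply \ref{order}.

(b) Let $x=v|x|$ be the polar decomposition of $x\in K(A)\cap I$. Then $x=ayb$, where $a=|x^*|^{1/4}$ and $b=|x|^{1/4}$ are in $I$, and $y=v|x|^{1/2}\in L_{x^*x}\subset K(A)$. By (a), $Tx=aT(yb)+T(ay)b-a(Ty)b\in I$.

(c) Let $\zeta$ be a unit vector in the range of $\pi(h)$. By the Kaplansky density theorem and the use of an approximate identity of $C^*(h)$, the vectors $\pi(u)\zeta$ with $u\in L_h$ and $\|u\|\le1$ are dense in the unit ball of $H_\pi$. Hence $\|\pi(Tx)\|$ is the supremum of $\|\pi(v^*(Tx)u)\|$ over contractions $u,v\in L_h$. By (a), formula \eqref{three} holds for every $\pi$, and it gives the estimate.
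\end{proof}

\begin{theorem}\label{multi}
Let $A$ be a $C^*$-algebra, and let $T:K(A)^n\to A$ be a multilinear transformation which is bilocal in each variable when the others are fixed. Then $A=A_0\oplus A_1$, where $A_1$ is a $c_0$ direct sum of infinite dimensional elementary $C^*$-algebras and $T$ is bounded on $(K(A)\cap I_h)^n$ for every $h=h^*\in K(A_0)$. In particular, $T$ is locally bounded on $K(A_0)^n$.
\end{theorem}

\begin{proof}
By an \emph{$h$-box} we mean a product $E_1\times\dots\times E_n$ in which each $E_j$ is $L_h$ or $L_h^*$. Applying \ref{est}(c) to one variable at a time gives
\begin{equation}\label{box}
\|\pi T\|\le3^n\max\{\|\pi T_{|E}\|:E\text{ an $h$-box}\}\qquad(\pi\in\hat I_h).
\end{equation}
Let $U=\{\pi\in\hat A:\|\pi T\|=\infty\}$.

1) If $\pi\in U$, then $\pi T$ is unbounded on some box. By the uniform boundedness principle it is not separately continuous there. So $\pi$ is singular for a bilocal transformation obtained by fixing $n-1$ of the variables. By \ref{main}, $\{\pi\}$ is the spectrum of an infinite dimensional elementary direct summand $I_\pi$.

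2) Each set $U\cap\hat I_h$ is finite. Suppose it contains distinct points $\pi_1,\pi_2,\dots$. Apply \eqref{box} to $\pi_k$ and the component of $h$ in $I_{\pi_k}$. After passing to a subsequence, we find one $h$-box $E_1\times\dots\times E_n$ and elements $x_{jk}\in E_j\cap I_{\pi_k}$ such that
\[
\|x_{jk}\|<2^{-k},\qquad\|\pi_kT(x_{1k},\dots,x_{nk})\|>k .
\]
Let $x_j=\sum_kx_{jk}\in E_j$. Since $x_j-x_{jk}\in\ker\pi_k$, Lemma \ref{est}(b) gives $\pi_kT(x_1,\dots,x_n)=\pi_kT(x_{1k},\dots,x_{nk})$. So $\|T(x_1,\dots,x_n)\|>k$ for all $k$, which is impossible.

3) By 1) and 2), $U$ is open, closed and discrete. Write $A=A_0\oplus A_1$ with $\hat A_1=U$, and let $h=h^*\in K(A_0)$. By \ref{est}(b), $T$ maps $(K(A)\cap I_h)^n$ into $I_h$. Since $\pi T$ is bounded for every $\pi\in\hat I_h$, the closed graph theorem shows that $T$ is separately continuous on each $h$-box. Therefore it is bounded on these finitely many boxes, say by $c$. By \eqref{box}, $\|\pi T\|\le3^nc$ for all $\pi\in\hat I_h$. Hence $T$ is bounded by $3^nc$ on $(K(A)\cap I_h)^n$.
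\end{proof}

\begin{corollary}
For a $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] Every bilocal linear transformation from $K(A)$ to $A$ is locally bounded.
\item[(ii)] For all $n$, every transformation as in \ref{multi} is locally bounded.
\item[(iii)] No direct summand of $A$ is elementary and infinite dimensional.
\end{enumerate}
Derivations from $K(A)$ to $A$ are locally bounded for every $A$.
\end{corollary}

\begin{proof}
By \ref{multi}, (iii) implies (ii), and (ii) contains (i). If (iii) fails, the transformation constructed in \ref{iff} is unbounded on $K(A)\cap\cK(H)$. Every family of ideals with dense sum has a member containing the simple ideal $\cK(H)$, so (i) fails. For a derivation, the set $U$ of the preceding proof is empty by \ref{der} and \eqref{box}.
\end{proof}

\section{Non-commutative analogues of Peetre's theorem}

Let $\alpha$ be a strongly continuous action of a Lie group $G$ on $A$, and take $\cA=A^\infty$. Fix a basis of the Lie algebra, which acts on $A^\infty$ by derivations. Let $\mathcal D_m$ be the finite set of products of at most $m$ basis elements, including the empty product. The norms $\|x\|_m=\sum_{D\in\mathcal D_m}\|Dx\|$ define the topology of $A^\infty$.

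\begin{theorem}\label{peetre1}
A linear transformation $T:A^\infty\cap K(A)\to A$ is bilocal if and only if both of the following hold:

{\rm(a)} $T$ has order at most one modulo $Z$; that is, $\Delta$ takes its values in $Z$.

{\rm(b)} Each point of $\Omega$ has a neighborhood $W$ for which there are an integer $m$ and scalars $c_D(\omega)$ such that
\[
\omega(Tx)=\sum_{D\in\mathcal D_m}c_D(\omega)\,\omega(Dx)\qquad(\omega\in W,\ x\in A^\infty\cap K(A)).
\]
\end{theorem}

\begin{proof}
Write $x(\omega)$ for $\omega(x)$. The ideal $Z$ is invariant, and $G$ acts continuously on $\Omega$ by $\omega g=\omega\circ\alpha_g$.

1) Assume (a) and (b), and let $ax=xb=0$. Then $a(Tx)b=\Delta(a,x,b)\in Z$. If $a(\omega)\ne0$, then $x$ vanishes near $\omega$. So every $Dx$ vanishes at $\omega$, and $(Tx)(\omega)=0$. Thus $a(Tx)b$ vanishes on $\Omega$, and it is zero.

2) Assume $T$ is bilocal. Then (a) is \ref{order}. Given a point of $\Omega$, choose a self-adjoint $u\in\cP\cap Z$ equal to $1$ on an open neighborhood $W$ of it, as in the proof of \ref{test}. Since $\Omega\subset\hat A_0$, Theorem \ref{main} applied on $\cL_u$, together with \eqref{cut}, gives $c$ and $m$ such that
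\begin{equation}\label{finite}
|(Ty)(\omega)|\le c\|y\|_m\qquad(y\in\cP,\ \omega\in W).
\end{equation}
Fix $\omega\in W$ and $x\in\cP$ with $(Dx)(\omega)=0$ for all $D\in\mathcal D_m$. By linear algebra, (b) will follow if we show $(Tx)(\omega)=0$.

3) Fix a norm on the Lie algebra, and let $B_\epsilon=\{\exp X:|X|\le\epsilon\}$. For small $\epsilon$ we have $B_\epsilon B_\epsilon\subset B_{3\epsilon}$. If $D\in\mathcal D_m$ has degree $j$, Taylor's formula for $t\mapsto(Dx)(\omega\exp tX)$ gives $(Dx)(\omega\exp X)=O(|X|^{m+1-j})$. So for a suitable constant $c'$ and all small $\epsilon$, the open set
\[
O_\epsilon=\{\omega'\in\Omega:|(Dx)(\omega')|<c'\epsilon^{m+1-\deg D}\ \text{ for all }D\in\mathcal D_m\}
\]
contains $\omega B_\epsilon B_\epsilon$. Hence the open set $\{\omega':\omega'B_\epsilon\subset O_\epsilon\}$ contains the compact set $\omega B_\epsilon$. Choose $v\in C_c(\Omega)$ supported in this open set, with $0\le v\le1$ and $v=1$ near $\omega B_\epsilon$.

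Rescaling a bump function in exponential coordinates gives smooth functions $\phi_\epsilon\ge0$ on $G$, supported in $B_\epsilon$ and of integral $1$ for left Haar measure, whose derivatives of order $j$ have $L^1$ norm $O(\epsilon^{-j})$. Put
\[
u_\epsilon=\int\phi_\epsilon(g)\alpha_g(v)\,dg .
\]
Then $u_\epsilon\in\cP\cap Z$, it equals $1$ near $\omega$, it has compact support in $O_\epsilon$, and $\|Du_\epsilon\|=O(\epsilon^{-\deg D})$. The Leibniz rule gives $\|xu_\epsilon\|_m=O(\epsilon)$. By \eqref{cut} and \eqref{finite}, $(Tx)(\omega)=T(xu_\epsilon)(\omega)\to0$.
\end{proof}

\begin{remark}
For the translation action on $C_0(\mathbb R^d)$, (a) is vacuous and (b) is Peetre's theorem. The regularity of the coefficients follows by applying $T$ to functions which are locally polynomials. At the other extreme, suppose $A$ is unital and has no non-zero commutative ideal. Then on any smooth subalgebra, \ref{order} and \ref{iff} show that the bilocal transformations are exactly the maps $x\mapsto ax+\delta(x)$, with $a\in A$ and $\delta:\cA\to A$ a continuous derivation. Those which are local in Brown's sense are the left multiplications.
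\end{remark}

Thus operators of higher order call for a different interpretation of the vanishing of $x$ near the support of $b$.

\begin{definition}
A linear transformation $T:A^\infty\to A$ is \emph{$\alpha$-local} if $(Tx)b=0$ whenever $x,b\in A^\infty$ and $\alpha_g(x)b=0$ for all $g$ in some neighborhood of the identity.
\end{definition}

For the trivial action this is right locality, and for translations on $C(\bT^d)$ it is Peetre's condition. We now take $G=\bT^d=(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge1$. Put $\delta_jx=-i\,\partial\alpha_t(x)/\partial t_j|_{t=0}$ and $\delta^\mu=\delta_1^{\mu_1}\cdots\delta_d^{\mu_d}$. The hypothesis of the next theorem holds for the dual action on any unital twisted crossed product by $\mathbb Z^d$, and in particular for every non-commutative torus.

\begin{theorem}\label{peetre2}
Assume that $A$ is unital and contains unitaries $u_1,\dots,u_d$ with $\alpha_t(u_j)=e^{it_j}u_j$. A linear transformation $T:A^\infty\to A$ is $\alpha$-local if and only if it is a finite sum
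\[
Tx=\sum_\mu a_\mu\,\delta^\mu x,\qquad a_\mu\in A .
\]
The coefficients are unique, and they lie in $A^\infty$ if $T(A^\infty)\subset A^\infty$.
\end{theorem}

\begin{proof}
Differentiating $\alpha_t(x)b=0$ at $t=0$ shows that every such sum is $\alpha$-local. Conversely, assume $T$ is $\alpha$-local. Let $B$ be the fixed point algebra, and let $w$ be either one of the $u_j$ or a unitary in $B$. By Fourier expansion, $f\mapsto f(w)$ is continuous from $C^\infty(S^1)$ to $A^\infty$, where $S^1$ is the unit circle. If $f,g\in C^\infty(S^1)$ have disjoint supports, then $\alpha_t(f(w))g(w)=0$ for small $t$. Hence
\begin{equation}\label{disj}
T(xf(w))\,g(w)=0\qquad(x\in A^\infty,\ \supp f\cap\supp g=\emptyset).
\end{equation}

1) Take $w=u_1$. Call a point of $S^1$ good if it has a neighborhood such that $x\mapsto(Tx)g(w)$ is continuous for all smooth $g$ supported there. We show that the set $F$ of remaining points is finite.

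If it is not, there are disjoint open arcs $V_n$ and smooth $g_n$ supported in $V_n$, with $|g_n|\le1$, such that $x\mapsto(Tx)g_n(w)$ is discontinuous. Choose smooth $r_n,f_n$ supported in $V_n$, with $r_n=1$ near $\supp g_n$ and $f_nr_n=r_n$. Choose $x_n$ with $\rho(x_nf_n(w))<2^{-n}$ and $\|(Tx_n)g_n(w)\|>n$, and put $x=\sum x_nf_n(w)$. Then $(x-x_n)r_n(w)=0$, so $x-x_n=(x-x_n)(1-r_n)(w)$. By \eqref{disj}, $(Tx)g_n(w)=(Tx_n)g_n(w)$. So $\|Tx\|>n$ for all $n$, which is impossible.

2) $T$ is continuous. Let $y\in\fS(T)$. By a partition of unity, $yg(w)=0$ for every smooth $g$ supported off $F$. By uniform approximation, $y\prod_{\lambda\in F}(w-\lambda)=0$. It is therefore enough to show that $zw=\lambda z$, with $z\in A$ and $|\lambda|=1$, forces $z=0$.

For $\nu\in\mathbb Z^d$ let $z_\nu=\int e^{-i\nu\cdot t}\alpha_t(z)\,dt$, and let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$. Then $z_\nu w=\lambda z_{\nu+e_1}$. Hence $\|z_\nu\|=\|z_{\nu+ke_1}\|$ for all $k$, and the latter tends to $0$ by the Riemann--Lebesgue lemma. So every $z_\nu$ is zero, and $z=0$. Fix $c$ and $m$ with $\|Tx\|\le c\|x\|_m$.

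3) Let $w$ again be any of the unitaries allowed in \eqref{disj}. For each $x\in A^\infty$, the function $k\mapsto T(xw^k)w^{-k}$ on $\mathbb Z$ is a polynomial of degree at most $m$ with coefficients in $A$.

To see this, fix $\varphi\in A^*$. By 2) and the Schwartz kernel theorem, there is a distribution $\Lambda$ on $S^1\times S^1$ with
\[
\Lambda(f\otimes g)=\varphi\bigl(T(xf(w))g(w)\bigr).
\]
By \eqref{disj} it is supported on the diagonal. Its image under $(\zeta,\zeta')\mapsto\zeta/\zeta'$ is supported at $1$, and so is a finite combination of derivatives of the point mass. Evaluating this image on $\zeta^k$ shows that $\varphi(T(xw^k)w^{-k})$ is a polynomial in $k$. Its degree is at most $m$, because $\|xw^k\|_m=O(|k|^m)$. Since $\varphi$ is arbitrary, the differences of order $m+1$ of $T(xw^k)w^{-k}$ vanish, as required.

4) If $w\in B$, then $\|xw^k\|_m=\|x\|_m$. The polynomial in 3) is then bounded, hence constant, and $T(xw)=(Tx)w$. Since $B$ is spanned by its unitaries, $T(xb)=(Tx)b$ for all $b\in B$.

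5) Put $u^\nu=u_1^{\nu_1}\cdots u_d^{\nu_d}$ and $Q(\nu)=T(u^\nu)(u^\nu)^*$. The spectral subspace $A_\nu=\{x:\alpha_t(x)=e^{i\nu\cdot t}x\}$ equals $u^\nu B$. So 4) gives $Tx=Q(\nu)x$ for $x\in A_\nu$. In particular,
\[
T(u^\nu u_j^k)u_j^{-k}=Q(\nu+ke_j)u^\nu .
\]
By 3), $Q$ is a polynomial of degree at most $m$ in each coordinate separately. Lagrange interpolation gives $Q(\nu)=\sum a_\mu\nu^\mu$, where each $a_\mu$ is a linear combination of values of $Q$. Thus $T=\sum a_\mu\delta^\mu$ on each $A_\nu$. These subspaces span a dense subspace of $A^\infty$, so equality holds everywhere by 2). Any such representation of $T$ gives $Q(\nu)=\sum a_\mu\nu^\mu$, and this proves the last sentence of the theorem.
\end{proof}

\begin{example}\label{toeplitz}
Theorem \ref{peetre2} becomes false if the unitaries are replaced by isometries, even for bounded $T$. Let $A$ be the Toeplitz algebra, generated by the unilateral shift $S$. Let $\alpha_t=\operatorname{Ad}e^{itN}$, where $N=\operatorname{diag}(0,1,2,\dots)$, so that $\alpha_t(S)=e^{it}S$. The equation $\alpha_t(x)b=0$ is equivalent to $xe^{-itN}b=0$. Each matrix coefficient of $xe^{-itN}b$ is a disc algebra function of $e^{-it}$, and so vanishes identically if it vanishes on an arc. Hence every $\alpha_s$ is $\alpha$-local. Take $e^{is}=-1$, and suppose $\alpha_s=\sum a_k\delta^k$. Evaluate at $S^n$ and apply the character $\chi$ with $\chi(S)=1$. This gives $\sum\chi(a_k)n^k=(-1)^n$ for all $n\ge0$, which no polynomial satisfies.
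\end{example}

\section{Purely decomposable linear transformations in the context of closed projections}

Let $p$ and $q$ be closed projections in $A^{**}$. The spaces $qAp$ and $Ap$ are norm closed, and $Ap$ is isometric to $A/L$, where $L=\{a\in A:ap=0\}$ \cite[\S\S1,\,3]{Br}. A linear $T:qAp\to Ap$ is \emph{purely decomposable} if $\varphi(x^*x)=0$ implies $\varphi((Tx)^*Tx)=0$ for all pure states $\varphi$. It is \emph{decomposable} if this holds for all states.

We use the same letter for an irreducible representation $\pi$ and its normal extension to $A^{**}$. We identify $B(H_\pi)$ with $z_\pi A^{**}$, where $z_\pi$ is the central cover of $\pi$, and we write $p_\pi=z_\pi p$ and $q_\pi=z_\pi q$. The rank one operator $\zeta\mapsto(\zeta,\xi)\eta$ is denoted by $\eta\times\xi$. We need four facts.

\begin{enumerate}
\item[(A)] If $T$ is purely decomposable, there are linear maps $t_\pi:q_\pi H_\pi\to H_\pi$ with $\pi(Tx)=t_\pi\pi(x)$, where $t_\pi=0$ if $p_\pi=0$. The map $t_\pi$ is bounded unless $p_\pi$ has finite non-zero rank and $q_\pi$ has infinite rank \cite[3.3 and 3.6(a),(c)]{Br}.

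\item[(B)] If $r$ is an open projection, $V$ is a finite dimensional subspace of $\pi(r)H_\pi$, and $s\in B(H_\pi)$, then there is $a\in A$ with $a=ar$ and $\pi(a)_{|V}=s_{|V}$ \cite[3.3]{Br}.

\item[(C)] If $\pi_1,\dots,\pi_n$ are inequivalent and each $p_{\pi_i}$ has finite rank, then $x\mapsto(\pi_i(x))$ maps $qAp$ onto $\bigoplus_iq_{\pi_i}B(H_{\pi_i})p_{\pi_i}$, and so is an open map. This follows from the Kadison transitivity theorem for finitely many inequivalent representations \cite[2.8.3]{Di}.

\item[(D)] For a closed projection $r$, let $F(r)$ be the set of positive functionals of norm at most $1$ supported by $r$. It is a weak$^*$ compact convex set whose non-zero extreme points are pure states. Since $\|ap\|^2$ is the maximum of $\varphi(a^*a)$ on $F(p)$, it follows that $\|y\|=\sup_\pi\|\pi(y)\|$ for $y\in Ap$.
\end{enumerate}

\begin{theorem}\label{closed}
For closed projections $p$ and $q$ in $A^{**}$, the following are equivalent:
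\begin{enumerate}
\item[(i)] Every purely decomposable linear transformation from $qAp$ to $Ap$ is bounded.
\item[(ii)] Every decomposable linear transformation from $qAp$ to $Ap$ is bounded.
\item[(iii)] There is no irreducible $\pi$ such that $q_\pi$ has infinite rank, $p_\pi$ has finite non-zero rank, and $p-p_\pi$ is closed.
\end{enumerate}
\end{theorem}

\noindent{\it Remark.} The sufficient condition of \cite[3.6(d)]{Br} is (iii) without the words ``$p-p_\pi$ is closed''. Those words say that $p_\pi$ is isolated in $p$. The case $q=1$ settles the question for transformations of $A/L$ into itself.

\begin{proof}
Clearly (i) implies (ii). Suppose $\pi$ violates (iii). Apply (B) with $r=1-(p-p_\pi)$ and $V=p_\pi H_\pi$. For each $s\in B(H_\pi)$ we get $a\in A$ with $ap=ap_\pi=sp_\pi$. Hence $B(H_\pi)p_\pi\subset Ap$. If $t:q_\pi H_\pi\to H_\pi$ is linear and unbounded, then $Tx=t\pi(x)$ defines a decomposable transformation into $Ap$. It is unbounded by (C). So (ii) implies (iii).

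Now let $T$ be purely decomposable and unbounded, and let $\Sigma$ be the set of $\pi$ for which $t_\pi$ is unbounded. By (D) and the closed graph theorem, $\Sigma\ne\emptyset$. We show that each $\pi\in\Sigma$ violates (iii). By (A), we need only show that $p-p_\pi$ is closed.

1) $\Sigma$ is finite. Suppose it contains distinct $\pi_1,\pi_2,\dots$. By (C) we can choose $x_n\in qAp$ recursively so that $\|x_n\|<2^{-n}$, $\pi_k(x_n)=0$ for $k<n$, and
\[
\|t_{\pi_n}\pi_n(x_n)\|>n+\|T(x_1+\dots+x_{n-1})\| .
\]
For $x=\sum x_n$ we have $\pi_n(x)=\pi_n(x_1+\dots+x_n)$. So $\|\pi_n(Tx)\|>n$ for all $n$, which is impossible.

2) Fix $\pi\in\Sigma$. There is $a\in A$ such that $\pi(ap)=p_\pi$ and $\sigma(ap)=0$ for all other $\sigma\in\hat A$.

By the closed graph theorem, there are $w_k\to0$ in $q_\pi H_\pi$ with $t_\pi w_k\to\eta\ne0$. By the same theorem, $x\mapsto(\sigma(Tx))_{\sigma\notin\Sigma}$ is a bounded map into the $\ell^\infty$ direct sum of the $B(H_\sigma)$. Given $\xi\in p_\pi H_\pi$, use 1) and (C) to choose $x_k\to0$ in $qAp$ with $\pi(x_k)=w_k\times\xi$ and $\sigma(x_k)=0$ for the other $\sigma\in\Sigma$. Then
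\[
\pi(Tx_k)\to\eta\times\xi\qquad\text{and}\qquad\sup_{\sigma\ne\pi}\|\sigma(Tx_k)\|\to0 .
\]
By (D), $Tx_k$ converges to some $y_\xi\in Ap$, with $\pi(y_\xi)=\eta\times\xi$ and $\sigma(y_\xi)=0$ for $\sigma\ne\pi$. Let $\{\xi_i\}$ be an orthonormal basis of $p_\pi H_\pi$, and choose $a_i\in A$ with $\pi(a_i)\eta=\xi_i$. Then $\sum a_iy_{\xi_i}\in Ap$ is the required element $ap$.

3) Let $r$ be the infimum of $p$ and the kernel projection of $a$. Both of these are closed, so $r$ is closed. Since $apr=ar=0$ and $z_\pi ap=p_\pi$, we have $p_\pi r=0$. Thus $p_\pi+r\le p$.

A pure state supported by $p$ belongs to $F(p_\pi)$ if it is associated with $\pi$. Otherwise it vanishes on $a^*a$ by 2), and so belongs to $F(r)$. The sets $F(r)$ and $F(p_\pi)$ are compact and convex, the second because $p_\pi$ has finite rank. By the Krein--Milman theorem, $F(p)$ is the convex hull of their union. Hence every state supported by $p$ is supported by $p_\pi+r$. Therefore $p-p_\pi=r$, which is closed.
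\end{proof}

\end{document}
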